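\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\KX}{\mathcal K(X,B)}
\newcommand{\Roe}{\mathrm{Roe}(X,B)}
\newcommand{\VL}{\mathrm{VL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Roe algebras and averages of block cutdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
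\v{S}pakula and Tikuisis characterized quasi-local operators over a proper metric space by two commutation properties, and showed that these operators lie in the Roe algebra when the space has straight finite decomposition complexity.
We give a short, self-contained proof of their theorem in its full generality.
The approximant of finite propagation is a finite average of block cutdowns, and the error is estimated by using quasi-locality once, at a single scale.
The argument also determines the distance to the Roe algebra up to a factor of $4$, and it applies to spaces of bounded geometry with property~A.
\end{abstract}

\maketitle

\section{Introduction}

The Roe algebra of a proper metric space $X$ is defined as a norm closure, so to show that an operator $b$ belongs to it, one has to produce approximants of finite propagation.
Roe's condition of quasi-locality \cite{Roe:JDG,Roe:CBMS} is easier to test: it asks only that the corner $\chi_Ab\chi_C$ be small whenever the sets $A$ and $C$ are far apart.
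Lange and Rabinovich \cite{LR} obtained a commutator criterion for membership when $X=\mathbb Z^d$.
\v{S}pakula and Tikuisis \cite[Theorem 2.8]{ST} proved that quasi-locality suffices whenever $X$ has straight finite decomposition complexity.
They also showed, for every $X$, that it is equivalent to asymptotic commutation with very Lipschitz sequences, and to essential commutation with Higson functions.
The purpose of this paper is to give a simpler proof of all of this.

We know of three earlier routes from quasi-locality to the Roe algebra, and each begins by converting quasi-locality into a commutator estimate.
The original one is an induction on operators: at each level of a decomposition of $X$, every operator is replaced by four new ones, using a commutator bound at a new scale.
Li, Wang and Zhang \cite{LWZ} adapted it to $L^p$-spaces.
\v{S}pakula and Zhang \cite{SZ} treated spaces of bounded geometry with property~A, by deriving a norm localization theorem for quasi-local operators from the metric sparsification property of \cite{CTWY}.
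The shortest argument we know of is Ozawa's \cite[Section 4]{Ozawa}, written for $\ell^2(X)$ under the same hypotheses.
It applies property~A at two scales, builds a random function, truncates it by means of a fourth moment bound, and smooths it until the commutator estimate applies.
The last two arguments use bounded geometry, which is not assumed in \cite{ST}.
Some hypothesis on $X$ is needed \cite{Ozawa}; according to the recent preprint \cite{FLZ}, in bounded geometry the right one is exactly property~A.

Our argument can be seen in full when $X=\mathbb Z$.
Delete gaps of length $R$, repeating with a much longer period and placed at a random offset, and let $e$ be the characteristic function of the blocks that remain.
As the blocks are $R$ apart, $ebe$ is close to its block diagonal part.
The operator $ebe$ need not be close to $b$, but its \emph{average} is, because each point is rarely deleted.
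So $b$ is close to an average of block diagonal operators.
For general $X$ these two estimates are unchanged, and one only has to find the random blocks.
They are obtained by deleting one random shell at each level of a decomposition of $X$, a step which involves no operators.

This proof needs no commutator estimate, no induction on operators, and no truncation or smoothing of random functions.
It shows that an operator with finite $\e$-propagation is within $4\e$ of the Roe algebra; the bound in \cite{Ozawa} is $18\e^{1/4}$, for contractions.
The part of the theorem concerning Higson functions is also shortened: the auxiliary class of Lipschitz--Higson functions and the case analysis of \cite[Section 5]{ST} are not needed.

Several ingredients have a history.
Lemma \ref{lem:comm} is the level set argument of \cite{ST}, in essentially the form isolated in \cite{Ozawa}.
Lemma \ref{lem:block} is an elementary variant of the averaging over signs behind \cite[Corollary 4.3]{ST}, and the Cauchy--Schwarz inequality is applied to random multipliers in \cite{Ozawa} as well.
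Deleting shifted shells is a standard device in graph algorithms \cite{Baker,KPR}.
The resulting random families are a metric version of strong hyperfiniteness \cite{Elek,ET}, which is dual to metric sparsification.
What we add is the observation that such families yield the norm approximation directly.

\textit{Outline.}
Section \ref{sec:defs} contains the definitions and the theorem.
Very Lipschitz sequences are treated in Section \ref{sec:VL}, the approximation in Section \ref{sec:approx}, and Higson functions in Section \ref{sec:Higson}.
Section \ref{sec:more}, which is not needed for the theorem, shows that the same argument covers the setting of \cite{Ozawa} and the Hilbert space case of \cite{SZ}.

\section{Definitions and the main result}
\label{sec:defs}

Throughout, $X$ is a proper metric space.
For $A\subseteq X$ and $s>0$, put
\[ N_s(A):=\{x: d(x,A)<s\},\qquad \phi_{A,s}(x):=\max\{0,\,1-d(x,A)/s\}, \]
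where $d(x,\emptyset)=\infty$.
The function $\phi_{A,s}$ is $s^{-1}$-Lipschitz, equals $1$ on $A$, and vanishes off $N_s(A)$.
It belongs to $C_c(X)$ if $A$ is bounded.
The following setup is that of \cite{ST}.

\begin{defn}
An \emph{$X$-module} is a Hilbert space $\HH$ carrying a faithful, unital, strictly continuous representation of $C_b(X)$.
An operator $b\in\BH$ has \emph{finite $\e$-propagation} if there is $R$ such that $\|fbf'\|<\e$ for all contractions $f,f'\in C_b(X)$ with $d(\supp f,\supp f')>R$.
It has \emph{finite propagation} if the same holds with $fbf'=0$, and it is \emph{quasi-local} if it has finite $\e$-propagation for all $\e>0$.
\end{defn}

\begin{defn}
A \emph{block cutdown} of $b\in\BH$ is a strongly convergent sum $\sum_j e_jbe_j$, where $(e_j)$ is an equicontinuous family of positive contractions in $C_b(X)$ whose supports are pairwise disjoint.
For a C*-algebra $B\subseteq\BH$ with $C_b(X)BC_b(X)=B$, we write $\Roe$ for the norm closure of the finite propagation operators in $B$, and $\KX$ for the norm closure of $C_0(X)BC_0(X)$.
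\end{defn}

Note that $\KX$ is a $C_b(X)$-bimodule in which $C_c(X)BC_c(X)$ is dense; in particular $\KX\subseteq\Roe$.
Suitable choices of $B$ give the Roe algebra and the uniform Roe algebra, and then $\KX$ consists of the compact operators.

\begin{defn}
A bounded sequence $(f_n)$ in $C_b(X)$ is \emph{very Lipschitz} if, for each $L>0$, all but finitely many $f_n$ are $L$-Lipschitz.
These sequences, modulo those with $\|f_n\|\to0$, form the algebra $\VL_\infty(X)$.
For the class $f$ of $(f_n)$, the equation $[b,f]=0$ means that $\|[b,f_n]\|\to0$.

The algebra $C_h(X)$ of \emph{Higson functions} consists of those $g\in C_b(X)$ with the following property: for all $R,\e>0$ there is a compact set $K$ such that $|g(x)-g(y)|<\e$ whenever $x,y\notin K$ and $d(x,y)<R$.
\end{defn}

By the spectral theorem, bounded Borel functions also act on an $X$-module, and bounded pointwise convergent sequences of them converge strongly.
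For $b\in\BH$ and $R>0$, set
\begin{gather*}
\omega_R(b):=\sup\{\|\chi_Ab\chi_C\| : A,C\subseteq X\text{ Borel},\ d(A,C)\geq R\},\\
\omega(b):=\lim_{R\to\infty}\omega_R(b)=\inf_{R>0}\omega_R(b).
\end{gather*}
Then $\omega$ is a seminorm, and $\omega(b)\leq\|b\|$.
Since $f=f\chi_{\supp f}$ and $\chi_A=\chi_A\phi_{A,1}$, an operator is quasi-local exactly when $\omega(b)=0$.
In particular, $\omega$ vanishes on $\Roe$ and on $\KX$.

\begin{thm}
\label{thm:main}
Let $\HH$ be a module over a proper metric space $X$.
Let $B\subseteq\BH$ be a C*-algebra which satisfies $C_b(X)BC_b(X)=B$ and contains all block cutdowns of its elements.
For $b\in B$, the following are equivalent:
\begin{enumerate}
\item $[b,f]=0$ for every $f\in\VL_\infty(X)$;
\item $b$ is quasi-local;
\item $[b,g]\in\KX$ for every $g\in C_h(X)$.
\end{enumerate}
When $X$ has straight finite decomposition complexity, they are equivalent to
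\begin{enumerate}
\item[\textup{(iv)}] $b\in\Roe$,
\end{enumerate}
and in fact every $b\in B$ satisfies
\begin{equation}
\label{eq:dist}
\omega(b)\leq\dist(b,\Roe)\leq4\,\omega(b).
\end{equation}
\end{thm}

This is \cite[Theorem 2.8]{ST} with the estimate \eqref{eq:dist} added and the hypothesis $[C_0(X),B]\subseteq\KX$ removed.
That this hypothesis is superfluous was noticed in \cite{LWZ}.

\subsection{Coarse geometric notions}

A family of subsets of $X$ is \emph{$R$-disjoint} if distinct members are at distance greater than $R$, and \emph{uniformly bounded} if the diameters of its members are bounded.

\begin{defn}[\cite{DZ}]
For families $\X,\Y$ of subsets of $X$, write $\X\xrightarrow{R}\Y$ if each $Z\in\X$ is a union $Z_0\cup Z_1$, where each $Z_i=\bigcup_jZ_{ij}$ is the union of an $R$-disjoint family of members of $\Y$.
The space $X$ has \emph{straight finite decomposition complexity} if every sequence $0\leq R_1<R_2<\cdots$ admits a finite chain
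\[ \{X\}=\X_0\xrightarrow{R_1}\X_1\xrightarrow{R_2}\cdots\xrightarrow{R_m}\X_m \]
with $\X_m$ uniformly bounded.
\end{defn}

\section{Proof of (i) \texorpdfstring{$\Leftrightarrow$}{iff} (ii)}
\label{sec:VL}

Corners of $b$ are controlled by commutators through the identity
\begin{equation}
\label{eq:corner}
\chi_Ab\chi_C=\chi_A[f,b]\chi_C\qquad\text{if } f|_A=1\text{ and }f|_C=0.
\end{equation}
The next lemma goes the other way.

\begin{lemma}
\label{lem:comm}
Let $N\geq1$ be an integer and let $R>0$.
If $f:X\to[0,1]$ is continuous and $|f(x)-f(y)|\leq1/N$ whenever $d(x,y)<R$, then
\[ \|[f,b]\|\leq4\|b\|/N+N^2\omega_R(b),\qquad b\in\BH. \]
\end{lemma}

\begin{proof}
For $k=0,\dots,N$, let $p_k$ be the characteristic function of $f^{-1}\big([\frac kN,\frac{k+1}N)\big)$.
Then $f':=\sum_k\frac kNp_k$ is within $1/N$ of $f$, so $[f,b]$ is within $2\|b\|/N$ of
\[ [f',b]=\sum_{k,l}\tfrac{k-l}N\,p_kbp_l. \]
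By orthogonality, the terms with $k-l=1$ have a sum of norm at most $\|b\|/N$, and so do those with $k-l=-1$.
There are at most $N^2$ terms with $|k-l|\geq2$.
Each has norm at most $\omega_R(b)$, because the two level sets are at distance at least $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) $\Leftrightarrow$ (ii)]
Suppose that $\omega(b)=0$.
By linearity, it is enough to consider a very Lipschitz sequence $(f_n)$ with values in $[0,1]$.
For fixed $N$ and $R$, Lemma \ref{lem:comm} applies to all but finitely many $f_n$.
Letting $n\to\infty$, then $R\to\infty$, then $N\to\infty$, we get $\|[f_n,b]\|\to0$.

If instead $\omega(b)>\e>0$, choose Borel sets with $d(A_n,C_n)\geq n$ and $\|\chi_{A_n}b\chi_{C_n}\|>\e$.
The sequence $f_n:=\phi_{A_n,n}$ is very Lipschitz, and $\|[f_n,b]\|>\e$ by \eqref{eq:corner}.
\end{proof}

\section{Proof of (ii) \texorpdfstring{$\Leftrightarrow$}{iff} (iv)}
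\label{sec:approx}

We start with the only place in this section where $\omega_R(b)$ has to be estimated against anything.

\begin{lemma}
\label{lem:block}
Let $(e_j)_{j\in J}$ be positive contractions in $C_b(X)$ whose supports are at mutual distance at least $R>0$, and put $e:=\sum_je_j$.
Then
\[ \Big\|ebe-\sum_je_jbe_j\Big\|\leq4\,\omega_R(b),\qquad b\in\BH. \]
\end{lemma}

\begin{proof}
By taking strong limits, we may assume that $J$ is finite.
Let $I$ be a uniformly random subset of $J$, and write $e_I:=\sum_{j\in I}e_j$.
The event that $j\in I$ and $l\notin I$ has probability $1/4$ if $j\neq l$, and $0$ if $j=l$.
Hence
\[ ebe-\sum_je_jbe_j=\sum_{j\neq l}e_jbe_l=4\,\E\big(e_I\,b\,e_{J\setminus I}\big), \]
and $\|e_I\,b\,e_{J\setminus I}\|\leq\omega_R(b)$ for every $I$.
\end{proof}

\begin{defn}
Let $r,\dl>0$.
An \emph{$(r,\dl)$-almost cover} of $X$ is a random family $\U$ of subsets of $X$, with finitely many possible values, such that:
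\begin{enumerate}
\item[\textup{(a)}] each value of $\U$ is uniformly bounded, and its members are at mutual distance at least $r$;
\item[\textup{(b)}] each $x\in X$ lies outside $\bigcup\U$ with probability at most $\dl$.
\end{enumerate}
\end{defn}

Expectations over $\U$ are thus finite convex combinations.

\begin{prop}
\label{prop:average}
Let $B$ be as in Theorem \ref{thm:main}, let $R,\dl>0$, and let $\U$ be an $(R+2,\dl)$-almost cover of $X$.
For $b\in B$, the operator
\[ b':=\E\sum_{U\in\U}\phi_{U,1}\,b\,\phi_{U,1} \]
belongs to $B$, has finite propagation, and satisfies
\[ \|b-b'\|\leq4\,\omega_R(b)+2\sqrt\dl\,\|b\|. \]
\end{prop}

\begin{proof}
For each value of $\U$, the functions $\phi_{U,1}$ are $1$-Lipschitz, and their supports are uniformly bounded and at mutual distance at least $R$.
So $b'$ is a finite average of block cutdowns of finite propagation, which proves the first two claims.
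With $e:=\sum_{U\in\U}\phi_{U,1}$, Lemma \ref{lem:block} gives $\|\E(ebe)-b'\|\leq4\,\omega_R(b)$.

The function $q:=1-e$ takes values in $[0,1]$ and vanishes on $\bigcup\U$, so $\E(q^2)\leq\dl$ by (b).
For a unit vector $\xi$, it follows that $\E\|q\xi\|\leq\langle\E(q^2)\xi,\xi\rangle^{1/2}\leq\sqrt\dl$.
Since $b-ebe=qb+ebq$, all unit vectors $\xi,\eta$ satisfy
\[ |\langle(b-\E(ebe))\xi,\eta\rangle|\leq\|b\|\,\E\big(\|q\eta\|+\|q\xi\|\big)\leq2\sqrt\dl\,\|b\|. \qedhere \]
\end{proof}

It remains to construct almost covers.

\begin{lemma}
\label{lem:cover}
If $X$ has straight finite decomposition complexity, then it has an $(r,\dl)$-almost cover for all $r,\dl>0$.
\end{lemma}

\begin{proof}
Fix an integer $N\geq1/\dl$, and take $\X_0,\dots,\X_m$ for the sequence $R_k:=2^{k+2}Nr$.
Choose $t_1,\dots,t_m$ independently, with $t_k$ uniformly distributed on the $2^kN$ multiples of $r$ in $[2^kNr,\,2^{k+1}Nr)$, and put $t_0:=r$.
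Thus $t_{k-1}<t_k$ and $R_k-2t_k\geq r$.

Starting from $\U_0:=\{X\}$, we build families $\U_k$, depending only on $t_1,\dots,t_k$.
The members of $\U_k$ will be at mutual distance at least $r$, and each will be contained in $N_{t_k}(Z)$ for some $Z\in\X_k$.

For each $U\in\U_{k-1}$, choose $Z\in\X_{k-1}$ with $U\subseteq N_{t_{k-1}}(Z)$, and an $R_k$-decomposition $Z=Z_0\cup Z_1$, $Z_i=\bigcup_jZ_{ij}$, with $Z_{ij}\in\X_k$.
These choices are made without reference to $t_k$.
Form $\U_k$ by replacing each $U$ with the nonempty sets among
\[ U\cap N_{t_k}(Z_{0j})\qquad\text{and}\qquad\big(U\cap N_{t_k}(Z_{1j})\big)\setminus N_{t_k+r}(Z_0). \]
Two sets of the same kind are at distance at least $R_k-2t_k\geq r$.
Two sets of different kinds are at distance at least $r$, as one sees from the function $d(\cdot,Z_0)$.
Sets coming from different members of $\U_{k-1}$ inherit their separation.
So $\U_k$ is as required.

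Since $U\subseteq N_{t_k}(Z)$, a point $x\in U$ can be lost at this step only if
\[ t_k\leq d(x,Z_0)<t_k+r. \]
Given $x$ and $t_1,\dots,t_{k-1}$, this holds for at most one value of $t_k$.
Therefore $x$ lies outside $\bigcup\U_m$ with probability at most $\sum_{k=1}^m(2^kN)^{-1}\leq\dl$.
As $\X_m$ is uniformly bounded, so is $\U_m$, and we take $\U:=\U_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) $\Leftrightarrow$ (iv)]
It suffices to prove \eqref{eq:dist}.
For $a\in\Roe$ we have $\omega(b)=\omega(b-a)\leq\|b-a\|$, which is the lower bound.
For the upper bound, apply Lemma \ref{lem:cover} and Proposition \ref{prop:average}, and let $\dl\to0$ and $R\to\infty$.
\end{proof}

\section{Higson functions}
\label{sec:Higson}

Both directions of (ii) $\Leftrightarrow$ (iii) use the fact that bounded parts of $X$ can be ignored.

\begin{lemma}
\label{lem:local}
If $b\in B$ satisfies \textup{(ii)} or \textup{(iii)}, then $hb,bh\in\KX$ for all $h\in C_c(X)$.
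\end{lemma}

\begin{proof}
Let $h_R\in C_c(X)$ take values in $[0,1]$ and equal $1$ on $N_R(\supp h)$.
Under (ii), $\|hb-hbh_R\|\leq\|h\|\,\omega_R(b)\to0$ as $R\to\infty$.
Under (iii), $hb=h[h_R,b]+hbh_R$, and $h_R$ is a Higson function.
In both cases $hb\in\KX$.
The argument for $bh$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) $\Rightarrow$ (iii)]
By linearity, we may assume that $g\in C_h(X)$ takes values in $[0,1]$.
Given $N$ and $R$, choose a compact set $K$ such that $|g(x)-g(y)|\leq1/(2N)$ whenever $x,y\notin K$ and $d(x,y)<R$.
Put $h:=\phi_{N_R(K),\,2NR}$ and $f:=(1-h)g$.

Let $d(x,y)<R$.
If $x$ or $y$ is in $K$, then $f(x)=f(y)=0$.
Otherwise
\[ |f(x)-f(y)|\leq|g(x)-g(y)|+|h(x)-h(y)|\leq1/N. \]
So Lemma \ref{lem:comm} applies to $f$.
Since $g-f\in C_c(X)$, Lemma \ref{lem:local} gives
\[ \dist([g,b],\KX)\leq\|[f,b]\|\leq4\|b\|/N+N^2\omega_R(b). \]
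Now let $R\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii) $\Rightarrow$ (ii)]
Suppose that (iii) holds and that $\omega(b)>\e>0$.
Let $K$ be a bounded Borel set and put $h:=\phi_{K,1}$.
By Lemma \ref{lem:local}, $b-(1-h)b(1-h)\in\KX$, so
\[ \omega\big((1-h)b(1-h)\big)=\omega(b)>\e. \]
As $1-h$ vanishes on $K$, there are Borel sets $A,C\subseteq X\setminus K$, as far apart as we please, with $\|\chi_Ab\chi_C\|>\e$.
By strong convergence, this inequality persists when $A$ and $C$ are intersected with a large enough ball.

Fix $x_0\in X$.
We can therefore choose bounded Borel sets $A_n,C_n$ recursively so that $d(A_n,C_n)\geq n$, $\|\chi_{A_n}b\chi_{C_n}\|>\e$, and both sets avoid the $n$-neighbourhood of $x_0$ and of all sets chosen earlier.
Then $d(A_m,C_n)\geq m$ for all $m$ and $n$, so the $1$-Lipschitz function
\[ g:=\sup_m\phi_{A_m,m} \]
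is $1$ on every $A_n$ and $0$ on every $C_n$.
It is a Higson function: for each $k$, it agrees outside a bounded set with $\sup_{m\geq k}\phi_{A_m,m}$, which is $k^{-1}$-Lipschitz.
By \eqref{eq:corner}, $\|\chi_{A_n}[g,b]\|>\e$ for all $n$.
But $d(x_0,A_n)\geq n$, so $\|\chi_{A_n}a\|\to0$ for every $a\in\KX$.
This contradicts (iii), and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{More about almost covers}
\label{sec:more}

Decomposition complexity entered only through Lemma \ref{lem:cover}, and property~A can take its place when $X$ has bounded geometry.
Write $\bar B(x,s)$ for the closed ball.
\emph{Bounded geometry} means that $\beta(s):=\sup_x|\bar B(x,s)|$ is finite for every $s$.
Such a space has \emph{property~A} if, for all $r,\eta>0$, there are $S>0$ and probability measures $\mu_x$ supported in $\bar B(x,S)$ with $\|\mu_x-\mu_y\|_1\leq\eta$ whenever $d(x,y)\leq r$.

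For graphs of bounded degree, property~A is known to imply strong hyperfiniteness \cite{Elek,ET}.
We prove the version we need directly, using Broder's random minimum \cite{Broder}.

\begin{lemma}
\label{lem:A}
If $X$ has bounded geometry and property~A, then it has an $(r,\dl)$-almost cover for all $r,\dl>0$.
\end{lemma}

\begin{proof}
Take $S$ and $(\mu_x)$ for $r$ and $\eta:=\dl/(2\beta(r))$.
Fix an integer $M\geq2\beta(S)/\eta$, and put
\[ F_x:=\big\{(z,i)\in X\times\{1,\dots,M\}: i\leq\lceil M\mu_x(z)\rceil\big\}. \]
Then $|F_x|\geq M$, and $|F_x\triangle F_y|\leq M\eta+2\beta(S)\leq2\eta M$ when $d(x,y)\leq r$.
By bounded geometry, we can greedily colour $X\times\{1,\dots,M\}$ with finitely many colours so that distinct elements $(z,i),(z',i')$ with $d(z,z')\leq2S+r$ have different colours.
Order the colours uniformly at random, and let $a(x)$ be the first element of $F_x$.

If $d(x,y)\leq r$, the first element of $F_x\cup F_y$ is uniformly distributed, and $a(x)=a(y)$ unless it lies in $F_x\triangle F_y$.
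So $a(x)\neq a(y)$ with probability at most $2\eta$.
Let $\U$ consist of the nonempty sets
\[ U_{z,i}:=\{x: a(y)=(z,i)\text{ for all }y\in\bar B(x,r)\}. \]
These are at mutual distance at least $r$, and $U_{z,i}\subseteq\bar B(z,S)$.
A given point lies in none of them with probability at most $2\eta\beta(r)=\dl$.
\end{proof}

Combining this with Proposition \ref{prop:average}, we recover the result of \cite{SZ} for $X$-modules, with a linear estimate.

\begin{cor}
All conclusions of Theorem \ref{thm:main}, including \eqref{eq:dist}, hold when $X$ has bounded geometry and property~A.
\end{cor}

\end{document}
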